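\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Haus}{\mathscr H^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Hc}{H^{\Phi,N}(\Omega)}
\newcommand{\Lg}[1]{\mathscr L^{\Phi,N}_{1,#1}(\Omega)}
\newcommand{\Lf}[1]{\Lambda^{\Phi,N}_{1,#1}(\Omega)}
\DeclareMathOperator{\per}{Per}

\begin{document}

\title[On the limit of $p$-eigenvalue partition problems]{On the $N$-Cheeger constant as a limit of $p$-eigenvalue partition problems}
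\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saracco and Stefani that $p$-eigenvalue partition problems with a reference function $\Phi$ converge to the $N$-Cheeger problem as $p\to1^+$. The proof uses no optimal clusters, no regularity theory and no interior approximation theorem, and it does not require $\Phi$ to be coercive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cheeger problem}

Let $\Omega\subset\R^d$ be non-empty, bounded and open. Its \emph{Cheeger constant} $h(\Omega)$ is the infimum of $\per(E)/|E|$ over the subsets $E$ of positive measure. It is tied to the first Dirichlet eigenvalue of the $p$-Laplacian by Cheeger's inequality
\begin{equation}\label{eq:cheeger}
\lambda_{1,p}(\Omega)\ge\left(\frac{h(\Omega)}p\right)^p,
\end{equation}
see \cite{Che70,LW97}. Kawohl and Fridman \cite{KF03} showed that, for sufficiently regular $\Omega$, the eigenvalue converges to $h(\Omega)$ as $p\to1^+$.

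\subsection{Partition problems}

Both quantities have versions for $N$ disjoint subsets $\E_1,\dots,\E_N$ of $\Omega$. Given an increasing function $\Phi$ of $N$ variables, one minimizes either
\[
\Phi\left(\frac{\per(\E_1)}{|\E_1|},\dots,\frac{\per(\E_N)}{|\E_N|}\right)
\qquad\text{or}\qquad
\Phi\big(\lambda_{1,p}(\E_1),\dots,\lambda_{1,p}(\E_N)\big).
\]
The two infima are denoted by $\Hc$ and $\Lg p$, and the natural question is whether
\begin{equation}\label{eq:limit}
\lim_{p\to1^+}\Lg p=\Hc.
\end{equation}

\subsection{Previous results and main aim}

The limit \eqref{eq:limit} is due to Caroccia \cite{C17} when $\Phi$ is the sum and to Bobkov and Parini \cite{BP18} when $\Phi$ is the maximum. Saracco and Stefani \cite[Th.~5.24]{SS24} obtained it for every continuous, coercive and increasing $\Phi$, provided that
\begin{equation}\label{eq:Omega}
\per(\Omega)<\infty
\qquad\text{and}\qquad
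\Haus(\partial\Omega\setminus\partial^*\Omega)=0.
\end{equation}
Their theorem also asserts the lower bound in \eqref{eq:limit} for every $\Omega$ and every lower semicontinuous increasing $\Phi$. Our aim is a direct proof of both assertions, see Theorem~\ref{res:limit}.

In \cite{BP18,SS24}, the upper bound is the end of a long chain. One finds an optimal cluster, modifies it into a $1$-adjusted one, and proves that its chambers almost minimize the perimeter. The regularity theory, with the dimension estimate for the singular set, then makes Schmidt's interior approximation theorem \cite{S15} applicable to each chamber. We replace this chain with one formula, valid for an \emph{arbitrary} cluster:
\begin{equation}\label{eq:formula}
u_i(x)=\chi_\Omega(x)\left(3\,\frac{|\E_i\cap B_\eps(x)|}{|B_\eps|}-2-\psi(x)\right)_+.
\end{equation}
Two chambers cannot both fill more than two thirds of a ball, so $u_iu_j=0$ for $i\neq j$. Since $\Omega$ has density $1/2$ at almost every boundary point, the same threshold makes $u_i$ vanish on most of $\partial\Omega$. The remaining part has small measure, and a crude cut-off $\psi$ removes it.

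The ingredients of \eqref{eq:formula} have precedents. Bogosel, Bucur and Fragal\`a \cite{BBF20} separate the chambers of a cluster by taking superlevel sets of mollifications above the level $1/2$. Such superlevel sets approximate a single set from inside in a measure-theoretic sense \cite{CTZ09,CT17}, and they are compactly contained in it under a uniform density bound \cite[Th.~8.2]{CTZ09}. Small balls are used to remove exceptional parts of the boundary in \cite{S15,GHL23}, where the main part is covered by flat cylinders. Our observation is that one truncation takes care of the interfaces and of the main part of $\partial\Omega$ at once, so that no sharp covering is needed.

For coercive $\Phi$, the lower bound is a few lines of compactness, as in \cite[Th.~5.26]{SS24}. Without coercivity, the argument in \cite[Th.~5.24]{SS24} is incomplete: an almost optimal partition is chosen for a given $p$ and then kept fixed as $p\to1^+$. Some chambers may in fact disappear in the limit. We show, by Young's inequality, that room can be found for them.

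\subsection{Organization of the paper}

Section~\ref{sec:notation} contains the definitions and the textbook facts on which we rely. Section~\ref{sec:functional} passes from sets to functions and also recovers the description of minimizers for $p=1$ given in \cite{CL19,SS24}. Section~\ref{sec:spectral} proves \eqref{eq:limit}. No result of \cite{SS24} is used.

\section{Notation and definitions}\label{sec:notation}

\subsection{Notation}

The integers $d,N\ge1$ and the non-empty, bounded, open set $\Omega\subset\R^d$ are fixed. All sets are measurable, and inclusions and disjointness of chambers are understood up to null sets. Integrals without a domain are over $\R^d$. Inequalities and minima between vectors are taken component-wise.

We use Rellich's theorem, the chain rule for Sobolev functions, and the following facts from \cite[Ch.~3]{AFP00}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:comp} A bounded sequence in $BV(\R^d)$ vanishing outside $\Omega$ has a subsequence converging in $L^1$ and a.e. For every open set $A$, the map $w\mapsto|Dw|(A)$ is lower semicontinuous in $L^1$.
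\item\label{f:coarea} If $w\in BV(\R^d)$ is non-negative, then $|Dw|(\R^d)=\int_0^\infty\per(\{w>t\})\de t$.
\item\label{f:dg} If $\per(E)<\infty$, then $\per(E)=\Haus(\partial^*E)$, and $E$ has density $1/2$ at each point of its reduced boundary $\partial^*E$.
\end{enumerate}

\subsection{$N$-sets, $N$-clusters and $(p,N)$-functions}

We keep the definitions of \cite{SS24}. For $F\subset\Omega$, the spaces $W^{1,p}_0(F)$ and $BV_0(F)$ consist of the functions in $W^{1,p}(\R^d)$ and $BV(\R^d)$ that vanish a.e.\ outside $F$. We write
\[
X_p(F)=W^{1,p}_0(F),\quad [u]_p^p=\int|\nabla u|^p\de x\quad\text{for }p>1,
\]
and $X_1(F)=BV_0(F)$, $[u]_1=|Du|(\R^d)$. For $p\in[1,\infty)$, we set
\[
\lambda_{1,p}(F)=\inf\big\{[u]_p^p:u\in X_p(F),\ \|u\|_{L^p}=1\big\}\in[0,\infty].
\]

\begin{definition}[Competitors]
An \emph{$N$-set} is a tuple $\E=(\E_1,\dots,\E_N)$ of pairwise disjoint subsets of $\Omega$ of positive measure, called \emph{chambers}. It is an \emph{$N$-cluster} if all chambers have finite perimeter. A \emph{$(p,N)$-function} is a tuple $u=(u_1,\dots,u_N)$ of non-negative functions in $X_p(\Omega)$ with $\|u_i\|_{L^p}=1$ and $u_iu_j=0$ a.e.\ for $i\ne j$.
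\end{definition}

Applied to tuples, the symbols $\per(\E)/|\E|$, $\lambda_{1,p}(\E)$ and $[u]_p^p$ denote the vectors of the corresponding $N$ values.

\subsection{Reference function}

A \emph{reference function} is a map $\Phi\colon[0,\infty)^N\to[0,\infty)$. The following properties are assumed only where stated:
\begin{itemize}[leftmargin=4.5em]
\item[($\Phi$.1)] lower semicontinuity;
\item[($\Phi$.1$^+$)] continuity;
\item[($\Phi$.2)] coercivity: $\Phi(v)\ge\delta(v_1+\dots+v_N)$ for some $\delta>0$;
\item[($\Phi$.3)] monotonicity: $\Phi(v)\le\Phi(v')$ whenever $v\le v'$;
\item[($\Phi$.3$^+$)] strict monotonicity: $\Phi(v)<\Phi(v')$ whenever $v\le v'$ and $v\ne v'$.
\end{itemize}

\begin{definition}[Partition constants]
For $p\in[1,\infty)$, we set
\begin{align*}
\Hc&=\inf\big\{\Phi(\per(\E)/|\E|):\E\text{ is an $N$-cluster}\big\},\\
\Lg p&=\inf\big\{\Phi(\lambda_{1,p}(\E)):\E\text{ is an $N$-set with all }\lambda_{1,p}(\E_i)<\infty\big\},\\
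\Lf p&=\inf\big\{\Phi([u]_p^p):u\text{ is a $(p,N)$-function}\big\}.
\end{align*}
\end{definition}

These constants are finite, because $\Omega$ contains $N$ disjoint balls.

\section{Relation with the functional problem}\label{sec:functional}

In this section we express both sides of \eqref{eq:limit} in terms of functions. The arguments are the usual ones, compare \cite{CL19} and \cite[Sect.~4]{SS24}.

\subsection{Equality of the constants}

\begin{lemma}[Good levels]\label{res:levels}
Let $w\in BV_0(\Omega)$ be non-negative, with $\|w\|_{L^1}=1$. Then
\begin{equation}\label{eq:levels}
\int_0^{\|w\|_{L^\infty}}\Big(\per(\{w>t\})-[w]_1\,|\{w>t\}|\Big)\de t=0.
\end{equation}
In particular, the levels $t\in(0,\|w\|_{L^\infty})$ with $\per(\{w>t\})/|\{w>t\}|\le[w]_1$ form a set of positive measure. We call them \emph{good}.
\end{lemma}

\begin{proof}
By \ref{f:coarea} and Cavalieri's principle, both terms have integral $[w]_1$.
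\end{proof}

\begin{proposition}[Sets and functions]\label{res:equal}
Assume \textup{($\Phi$.3)}. Then $\Lg p=\Lf p$ for every $p\in[1,\infty)$, and $\Lf1=\Hc$.
\end{proposition}

\begin{proof}
A $(p,N)$-function $u$ gives the $N$-set $\E_i=\{u_i>0\}$, for which $\lambda_{1,p}(\E)\le[u]_p^p$. Conversely, let $\E$ be an $N$-set with finite eigenvalues. By Rellich's theorem, or by \ref{f:comp} if $p=1$, each $\lambda_{1,p}(\E_i)$ is attained by some $u_i$. Replacing $u_i$ with $|u_i|$, we get a $(p,N)$-function with $[u]_p^p=\lambda_{1,p}(\E)$. This proves the first equality.

An $N$-cluster $\E$ gives the $(1,N)$-function $u_i=\chi_{\E_i}/|\E_i|$, for which $[u]_1=\per(\E)/|\E|$. Conversely, the superlevel sets of the components of a $(1,N)$-function $u$ at good levels form an $N$-cluster with $\per(\E)/|\E|\le[u]_1$.
\end{proof}

The last paragraph, applied to a single set $F\subset\Omega$, also shows that $\lambda_{1,1}(F)=h(F)$.

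\subsection{Level sets of minimizers}

The next result completes the proof of \cite[Th.~4.16]{SS24} and is not needed later. An $N$-cluster is \emph{$1$-adjusted} if $\per(\E_i)/|\E_i|=h\big(\Omega\setminus\bigcup_{j\ne i}\E_j\big)$ for each~$i$.

\begin{theorem}[Level sets]
Assume \textup{($\Phi$.3$^+$)}. A $(1,N)$-function $u$ attains $\Lf1$ if and only if, for a.e.\ choice of $t_i\in(0,\|u_i\|_{L^\infty})$, the sets $\E_i=\{u_i>t_i\}$ form a $1$-adjusted $N$-cluster attaining $\Hc$.
\end{theorem}

\begin{proof}
Let $u$ be a minimizer. No superlevel set of $u_i$ has ratio below $[u_i]_1$, for otherwise its normalized characteristic function could replace $u_i$ and lower $\Phi$. By \eqref{eq:levels}, almost all of them have ratio exactly $[u_i]_1$, so $\E$ attains $\Hc=\Lf1$. It is $1$-adjusted, since otherwise one chamber could be replaced by a set of smaller ratio.

Conversely, \eqref{eq:levels} shows that $\per(\E)/|\E|\ge[u]_1$ for a set of $(t_1,\dots,t_N)$ of positive measure. For one of these choices $\E$ is optimal, whence $\Phi([u]_1)\le\Hc=\Lf1$.
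\end{proof}

\section{Relation with the spectral problem}\label{sec:spectral}

In this section we prove the main result. It is \cite[Th.~5.24]{SS24}, with coercivity removed from the hypotheses of the upper bound.

\subsection{Limit of the spectral problem}

\begin{theorem}[Limit as $p\to1^+$]\label{res:limit}
Assume \textup{($\Phi$.1)} and \textup{($\Phi$.3)}. Then
\begin{equation}\label{eq:liminf}
\liminf_{p\to1^+}\Lg p\ge\Hc.
\end{equation}
If moreover \textup{($\Phi$.1$^+$)} and \eqref{eq:Omega} hold, then
\begin{equation}\label{eq:limsup}
\limsup_{p\to1^+}\Lg p\le\Hc,
\end{equation}
and hence \eqref{eq:limit} holds.
\end{theorem}

By Proposition~\ref{res:equal}, we may work with $\Lf p$ in place of $\Lg p$.

\subsection{Lower bound}

As in the classical proof of \eqref{eq:cheeger}, we pass from $u$ to $u^p$.

\begin{lemma}[Young's inequality]\label{res:young}
Let $p>1$, let $u\in W^{1,p}_0(\Omega)$ be non-negative with $\|u\|_{L^p}=1$, and set $w=u^p$. Then $w\in W^{1,1}(\R^d)$ and
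\begin{equation}\label{eq:young}
\frac{[w]_1-[u]_p^p}{p-1}+\log K\int_A|\nabla w|\de x\le1+K^p\int_Aw\de x
\end{equation}
for every $K\ge1$ and every Borel set $A\subset\R^d$.
\end{lemma}

\begin{proof}
Let $a=K$ on $A$ and $a=1$ elsewhere. The chain rule and Young's inequality give
\[
a^{p-1}|\nabla w|=p\,(au)^{p-1}|\nabla u|\le|\nabla u|^p+(p-1)\,a^pw.
\]
Integrate, and use $K^{p-1}\ge1+(p-1)\log K$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:liminf}]
If \eqref{eq:liminf} fails, there are exponents $p_k\in(1,2]$ tending to $1$ and $(p_k,N)$-functions $u^k$ whose energies $v^k=[u^k]_{p_k}^{p_k}$ satisfy
\begin{equation}\label{eq:absurd}
\sup_k\Phi(v^k)<\Hc.
\end{equation}
We pass to subsequences freely, and so assume that $v^k\to v\in[0,\infty]^N$. It suffices to find an $N$-cluster $\E$ such that $r=\per(\E)/|\E|$ satisfies $r\le v$. Indeed, in this case $\min\{v^k,r\}\to r$, so ($\Phi$.1) and ($\Phi$.3) give
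\[
\Hc\le\Phi(r)\le\liminf_{k\to\infty}\Phi(\min\{v^k,r\})\le\liminf_{k\to\infty}\Phi(v^k),
\]
against \eqref{eq:absurd}.

\smallskip
\textit{Step 1: chambers of bounded energy.}
Let $I=\{i:v_i<\infty\}$ and $w_i^k=(u_i^k)^{p_k}$, so that $w^k$ is a $(1,N)$-function. Taking $A=\emptyset$ in \eqref{eq:young}, we get $[w_i^k]_1\le v_i^k+p_k-1$. By \ref{f:comp}, for $i\in I$ the functions $w_i^k$ converge in $L^1$ and a.e.\ to some non-negative $w_i\in BV_0(\Omega)$, with
\[
\|w_i\|_{L^1}=1,\qquad[w_i]_1\le v_i,\qquad w_iw_j=0\ \text{ a.e.\ for distinct }i,j\in I.
\]
For $i\in I$, let $\E_i$ be the superlevel set of $w_i$ at any good level. These sets are disjoint, and $\per(\E_i)/|\E_i|\le v_i$. If $I=\{1,\dots,N\}$, as is always the case under ($\Phi$.2), the proof is complete.

\smallskip
\textit{Step 2: room for the other chambers.}
By \eqref{eq:absurd} and Proposition~\ref{res:equal}, we have $\Phi(v^k)<\Phi([w^k]_1)$. By ($\Phi$.3), after relabeling the indices we may thus assume that $v_1^k<[w_1^k]_1$ for all $k$. The first term in \eqref{eq:young} is then positive, so
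\[
\log K\int_A|\nabla w_1^k|\de x\le1+K^{p_k}\int_Aw_1^k\de x.
\]
The choice $A=\R^d$, $K=e$ gives $v_1^k<1+e^2$, hence $1\in I$. Letting $k\to\infty$, we obtain from \ref{f:comp} that
\[
\log K\,|Dw_1|(A)\le1+K\int_Aw_1\de x\qquad\text{for all open $A$ and all $K>1$.}
\]
A Lebesgue-null Borel set $Z$ lies in an open set $A$ with $\int_Aw_1\de x\le1/K$. Therefore $|Dw_1|(Z)\le2/\log K$ for all $K>1$. This shows that $Dw_1$ is absolutely continuous, that is, $w_1\in W^{1,1}(\R^d)$.

Now pick two good levels $s<t$ of $w_1$, and take $\E_1=\{w_1>t\}$ in Step~1. The set $G=\{s<w_1\le t\}$ has finite perimeter and is disjoint from every $\E_i$ with $i\in I$. It has positive measure: otherwise the Sobolev function $\min\{(w_1-s)_+,t-s\}$ would have zero gradient, although it equals $t-s$ on $\E_1$ and $0$ outside $\Omega$. Cut $G$ by parallel hyperplanes into pieces $\E_i$ of positive measure, one for each $i\notin I$. These have finite perimeter and $v_i=\infty$, so $r\le v$.
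\end{proof}

\begin{remark}[Role of Step 2]
Without ($\Phi$.2), the bound \eqref{eq:liminf} contains more information than \eqref{eq:cheeger} applied to each chamber. Let $N=2$, let $\Omega$ be a ball of radius $d$, and let $\Phi$ be the characteristic function of $\{v_1>1\}$. The isoperimetric inequality gives $\Hc=1$. Thus \eqref{eq:liminf} says that, for $p$ close to $1$, every admissible $2$-set has $\lambda_{1,p}(\E_1)>1$. Since $h(\E_1)$ can be arbitrarily close to $1$, the uniform bound provided by \eqref{eq:cheeger} is only $p^{-p}$.
\end{remark}

\subsection{Upper bound}

It remains to check that the functions in \eqref{eq:formula} have the right energy.

\begin{lemma}[Lipschitz approximation]\label{res:approx}
Assume \eqref{eq:Omega}, and let $\E$ be any $N$-cluster. There are non-negative Lipschitz functions $u_1^\eps,\dots,u_N^\eps$, compactly supported in $\Omega$, such that $u_i^\eps u_j^\eps=0$ for $i\ne j$ and, as $\eps\to0^+$,
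\[
u_i^\eps\to\chi_{\E_i}\ \text{ in }L^1
\qquad\text{and}\qquad
\int|\nabla u_i^\eps|\de x\to\per(\E_i).
\]
\end{lemma}

\begin{proof}
We omit the index $\eps$ on the auxiliary functions. The averages
\[
f_i(x)=\frac{|\E_i\cap B_\eps(x)|}{|B_\eps|},\qquad f(x)=\frac{|\Omega\cap B_\eps(x)|}{|B_\eps|}
\]
are Lipschitz and satisfy $f_1+\dots+f_N\le f\le1$ everywhere. Since $f_i$ is the convolution of $\chi_{\E_i}$ with $\chi_{B_\eps}/|B_\eps|$, we have $f_i\to\chi_{\E_i}$ in $L^1$ and $[f_i]_1\le\per(\E_i)$.

\smallskip
\textit{Step 1: truncation.}
Write $3f_i=g_i+m_i$, where $g_i=(3f_i-2)_+$ and $m_i=\min\{3f_i,2\}$. Then $0\le g_i\le1$, and $g_ig_j=0$ for $i\neq j$. Moreover, $g_i\to\chi_{\E_i}$ and $m_i\to2\chi_{\E_i}$ in $L^1$, and $|\nabla g_i|+|\nabla m_i|=3|\nabla f_i|$ a.e. By \ref{f:comp},
\begin{equation}\label{eq:trunc}
\limsup_{\eps\to0^+}\,[g_i]_1\le3\per(\E_i)-\liminf_{\eps\to0^+}\,[m_i]_1\le\per(\E_i).
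\end{equation}

\smallskip
\textit{Step 2: cut-off.}
By \eqref{eq:Omega} and \ref{f:dg}, we have $\Haus(\partial\Omega)<\infty$, and $f\to1/2$ at $\Haus$-a.e.\ point of $\partial\Omega$. By dominated convergence, the compact sets
\[
S_\eps=\{x\in\partial\Omega:f(x)\ge2/3\}
\]
satisfy $\Haus(S_\eps)\to0$. By the definition of Hausdorff measure, $S_\eps$ is covered by finitely many open balls $B_{r_j}(x_j)$ with $r_j\le1$ and $\sum_jr_j^{d-1}\le C_d\,\Haus(S_\eps)+\eps$. The Lipschitz function
\[
\psi(x)=\sum_j\left(2-\frac{|x-x_j|}{r_j}\right)_+
\]
exceeds $1$ on these balls, and
\begin{equation}\label{eq:psi}
\|\psi\|_{L^1}+[\psi]_1\le C_d'\sum_jr_j^{d-1}\to0.
\end{equation}
The function $(g_i-\psi)_+$ vanishes on the balls and on the open set $\{f<2/3\}$, hence on a neighborhood of $\partial\Omega$. Therefore $u_i^\eps=\chi_\Omega\,(g_i-\psi)_+$ is Lipschitz and compactly supported in $\Omega$. We have $u_i^\eps u_j^\eps=0$ for $i\ne j$ and, a.e.\ in $\R^d$,
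\[
|u_i^\eps-\chi_{\E_i}|\le|g_i-\chi_{\E_i}|+\psi,
\qquad
|\nabla u_i^\eps|\le|\nabla g_i|+|\nabla\psi|.
\]
By \eqref{eq:trunc} and \eqref{eq:psi}, $u_i^\eps\to\chi_{\E_i}$ in $L^1$ and $\limsup_{\eps}[u_i^\eps]_1\le\per(\E_i)$. The matching lower bound follows from \ref{f:comp}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:limsup}]
Let $\E$ be an $N$-cluster and let $u^\eps$ be given by Lemma~\ref{res:approx}. For small $\eps$, the functions $u_i^\eps/\|u_i^\eps\|_{L^p}$ form a $(p,N)$-function for every $p>1$. Keeping $\eps$ fixed, we deduce from dominated convergence and ($\Phi$.1$^+$) that
\[
\limsup_{p\to1^+}\Lf p
\le\lim_{p\to1^+}\Phi\left(\left(\frac{\int|\nabla u_i^\eps|^p\de x}{\int(u_i^\eps)^p\de x}\right)_{i=1}^N\right)
=\Phi\left(\left(\frac{\int|\nabla u_i^\eps|\de x}{\int u_i^\eps\de x}\right)_{i=1}^N\right).
\]
As $\eps\to0^+$, the right-hand side tends to $\Phi(\per(\E)/|\E|)$. Taking the infimum over $\E$ gives \eqref{eq:limsup}.
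\end{proof}

\begin{remark}[Weaker hypotheses]
For \eqref{eq:limsup}, upper semicontinuity of $\Phi$ can replace continuity. Moreover, \eqref{eq:Omega} enters only in Step~2 of the proof of Lemma~\ref{res:approx}. There it suffices that $\Haus(\partial\Omega)<\infty$ and that $\Omega$ has upper density less than $2/3$ at $\Haus$-a.e.\ point of $\partial\Omega$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP00}
L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BP18}
V.~Bobkov and E.~Parini, \emph{On the higher Cheeger problem}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 575--600.

\bibitem{BBF20}
B.~Bogosel, D.~Bucur and I.~Fragal\`a, \emph{Phase field approach to optimal packing problems and related Cheeger clusters}, Appl. Math. Optim. \textbf{81} (2020), 63--87.

\bibitem{C17}
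M.~Caroccia, \emph{Cheeger $N$-clusters}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No.~30.

\bibitem{CL19}
M.~Caroccia and S.~Littig, \emph{The Cheeger-$N$-problem in terms of $BV$-functions}, J. Convex Anal. \textbf{26} (2019), 33--47.

\bibitem{Che70}
J.~Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, Problems in Analysis, Princeton University Press, 1970, 195--199.

\bibitem{CTZ09}
G.-Q.~Chen, M.~Torres and W.~P.~Ziemer, \emph{Gauss--Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws}, Comm. Pure Appl. Math. \textbf{62} (2009), 242--304.

\bibitem{CT17}
G.~E.~Comi and M.~Torres, \emph{One-sided approximation of sets of finite perimeter}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{28} (2017), 181--190.

\bibitem{GHL23}
C.~Gui, Y.~Hu and Q.~Li, \emph{On smooth interior approximation of sets of finite perimeter}, Proc. Amer. Math. Soc. \textbf{151} (2023), 1949--1962.

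\bibitem{KF03}
B.~Kawohl and V.~Fridman, \emph{Isoperimetric estimates for the first eigenvalue of the $p$-Laplace operator and the Cheeger constant}, Comment. Math. Univ. Carolin. \textbf{44} (2003), 659--667.

\bibitem{LW97}
L.~Lefton and D.~Wei, \emph{Numerical approximation of the first eigenpair of the $p$-Laplacian using finite elements and the penalty method}, Numer. Funct. Anal. Optim. \textbf{18} (1997), 389--399.

\bibitem{SS24}
G.~Saracco and G.~Stefani, \emph{On the $N$-Cheeger problem for component-wise increasing norms}, J. Math. Pures Appl. (9) \textbf{189} (2024), 103593. Statement numbers refer to the revised preprint, arXiv:2401.16041.

\bibitem{S15}
T.~Schmidt, \emph{Strict interior approximation of sets of finite perimeter and functions of bounded variation}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2069--2084.

\end{thebibliography}

\end{document}
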